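\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}

\title{Exact Ramsey--Tur\'an densities and clique-factors\\ in graphs with sublinear $p$-independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha_p(G)$ be the largest order of a $K_p$-free induced subgraph of $G$. The minimum degree threshold for clique-factors in graphs with $\alpha_p(G)=o(n)$ is expressed through the Ramsey--Tur\'an densities $\varrho_p(q)$, whose evaluation is an old problem of Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi. Write $q=kp+r+1$ with $0\le r<p$. We determine $\varrho_p(q)$ exactly for all $k\ge1$ and all $r\le\eps_0\sqrt p$, where $\eps_0>0$ is an absolute constant. Our formula fails beyond this range, up to a polylogarithmic factor. For all $p$ and $q$ we prove
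\[
\frac{p}{1-\varrho_p(q)}=q-2\sqrt r+O\Big(1+\frac{r\log^3p}{\sqrt p}\Big),
\]
which identifies the second-order term for all large $r=o(p/\log^6p)$. Both results give explicit thresholds for clique-factors.
\end{abstract}

\section{Introduction}

A \emph{$K_h$-factor} of a graph is a partition of its vertex set into copies of $K_h$. Hajnal and Szemer\'edi~\cite{HS} showed that minimum degree $(1-1/h)n$ forces one in a graph of order $n\in h\mathbb N$. A smaller degree suffices once large sparse sets are forbidden. How much smaller depends on a classical quantity of Ramsey--Tur\'an theory, which is the subject of this paper.

\subsection{Motivation}

For $p\ge2$, the \emph{$p$-independence number} $\alpha_p(G)$ is the largest size of a vertex set spanning no $K_p$. Let $\mathbf{RT}_p(n,K_q,x)$ be the largest number of edges in a $K_q$-free graph $G$ of order $n$ with $\alpha_p(G)\le x$. For $q>p$ the \emph{Ramsey--Tur\'an density} is
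\[
\varrho_p(q):=\lim_{\alpha\to0}\lim_{n\to\infty}\mathbf{RT}_p(n,K_q,\alpha n)\Big/\binom n2 .
\]
The limits exist by~\cite{EHSSS}.

Following Balogh, Molla and Sharifzadeh~\cite{BMS}, Nenadov and Pehova~\cite{NP} asked for the least $\delta_p(h)$ such that $\delta(G)\ge(\delta_p(h)+o(1))n$ and $\alpha_p(G)=o(n)$ force a $K_h$-factor when $h\mid n$. Special cases were settled in~\cite{CHKWY,CHY,KS}. Han, Hu, Wang and Yang~\cite{HHWY} proposed a general formula and proved its sufficiency when $\alpha_p(G)\le n^c$ for a fixed $c<1$. Hou, Wang and Yin recently established it in full.

\begin{theorem}[\cite{HWY}]\label{thm:HWY}
For $h\ge p+2\ge4$ we have $\delta_p(h)=\max\big\{1-\frac ph,\ \frac1{2-\varrho_p(h-1)}\big\}$.
\end{theorem}

What remains of the factor problem is therefore the following question.

\begin{problem}[\cite{EHSSS,EHSS}]\label{prob}
Determine $\varrho_p(q)$.
\end{problem}

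Throughout the paper we write
\[
q=kp+r+1\quad(k\ge1,\ 0\le r<p),\qquad Y_p(q):=\frac1{1-\varrho_p(q)},\qquad \Delta_p(q):=q-1-pY_p(q).
\]
The case $p=2$ was completed by Erd\H{o}s, Hajnal, S\'os and Szemer\'edi~\cite{EHSS}, using the Bollob\'as--Erd\H{o}s graph~\cite{BE}. For general $p$, Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi~\cite{EHSSS} proved that $\Delta_p(q)\ge0$, with equality for $r=0$. They conjectured an extremal structure with the following value.

\begin{conjecture}[\cite{EHSSS}]\label{conj}
$Y_p(q)=k-1+\frac p{p-r/2}$, or equivalently $\Delta_p(q)=\frac{r(p-r)}{2p-r}$.
\end{conjecture}

Balogh and Lenz~\cite{BL} gave the first positive lower bound for $\varrho_3(5)$. The work closest to ours is that of Liu, Reiher, Sharifzadeh and Staden~\cite{LRSS}. Using complex spheres, they attained the conjectured value for $r\le p/2$, and they proved it optimal for $r=1$ and $p\in\{3,4\}$. They also showed that
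\begin{equation}\label{eq:LRSS}
\varrho_p(p+s+t-1)\le\frac sp\Big(1-\frac1t\Big)\qquad\text{if } t(t-2)\le s\le t^2\text{ and }s+t-1\le p.
\end{equation}
Their constructions match \eqref{eq:LRSS} for $t=2$, and for certain parameters where $p$ and $s$ are powers of two with $p\ge s^{t-1}$. The latter cases disprove Conjecture~\ref{conj}. Balogh, Brada\v c and Lidick\'y~\cite{BBL} later determined $\varrho_5(12)$.

\subsection{Main results and discussions}

Define
\[
f(r):=\max_{t\in\mathbb N,\ t\ge2}\,(r+2-t)\Big(1-\frac1t\Big)=r+3-\min_{t\in\mathbb N,\ t\ge2}\Big(t+\frac{r+2}t\Big)=r-2\sqrt r+O(1).
\]
Our first result solves Problem~\ref{prob} in a polynomial range of residues, with no arithmetic condition on $p$ and no restriction on $k$.

\begin{theorem}\label{thm:exact}
There is an absolute constant $\eps_0>0$ such that for all $p\ge2$, $k\ge1$ and $0\le r\le\eps_0\sqrt p$,
\[
\frac1{1-\varrho_p(kp+r+1)}=k-1+\frac p{p-f(r)}.
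\]
In particular, $\varrho_p(p+r+1)=f(r)/p$.
\end{theorem}

For $k=1$ the upper bound is \eqref{eq:LRSS}, which is thus tight for all $s,t$ once $p$ exceeds a constant times $s^2$. For instance, $\varrho_p(p+6)=8/(3p)$ for every large $p$. For $k\ge2$ the upper bound needs a new argument as well.

Our second result covers all residues.

\begin{theorem}\label{thm:second}
For all $q>p\ge2$,
\[
\Delta_p(q)=2\sqrt r+O\Big(1+\frac{r\log^3p}{\sqrt p}\Big),
\]
with an absolute implied constant. Moreover, $\Delta_p(q)=\Omega(\sqrt p)$ if $p$ is large and $p/4\le r\le3p/4$.
\end{theorem}

Note that $f(r)=r/2$ exactly when $r\le4$, and that $r(p-r)/(2p-r)\ge\min\{r,p-r\}/3$. Hence, for large $p$ and every $k$, the value in Conjecture~\ref{conj} is correct for $r\le4$ and is too small for every $r$ with $5\le r\le p-C\sqrt p\log^3p$, where $C$ is an absolute constant.

Theorem~\ref{thm:HWY} can be rewritten as $p/(1-\delta_p(h))=\max\{h,\ h+p-2-\Delta_p(h-1)\}$. This gives the following consequence.

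\begin{corollary}\label{cor}
Let $h=kp+r+2$ with $k\ge1$ and $0\le r<p$. If $r\le\eps_0\sqrt p$, then
\[
\delta_p(h)=1-\frac{p-f(r)}{k(p-f(r))+p}.
\]
In all cases, $p/(1-\delta_p(h))=h+p-2\sqrt r+O(1+rp^{-1/2}\log^3p)$.
\end{corollary}

\subsection{Sharpness of the range}

Since $f(r)\ge r/2$, the formula of Theorem~\ref{thm:exact} implies $\Delta_p(q)\le2\sqrt r-r^2/(4p)+O(1)$. This contradicts Theorem~\ref{thm:second} whenever $r\ge C\sqrt p\log^3p$. So the range of Theorem~\ref{thm:exact} is optimal up to a polylogarithmic factor. The last sentence of Theorem~\ref{thm:second} shows that for $p/4\le r\le3p/4$ its upper bound on $\Delta_p(q)$ is sharp up to a factor $\log^3p$.

\medskip\noindent\textbf{Notation.} Logarithms are natural, $x_+:=\max\{x,0\}$, $\T:=\mathbb R/\Z$ and $e(x):=e^{2\pi ix}$. Implied constants are absolute unless stated otherwise, and ``large'' means larger than an absolute constant. We write $\alpha\ll\beta$ if $\alpha$ is chosen sufficiently small in terms of $\beta$.

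\section{Proof strategy and Preliminaries}

We reduce both bounds to finite problems. The upper bound becomes a question about orderings of a weighted graph. The lower bound becomes a question about permutations of $\Z_p$.

\subsection{Weighted systems}

\begin{definition}
A \emph{$(p,q)$-system} consists of a symmetric matrix $(d_{ij})_{i,j\in[m]}$, with $d_{ii}=0$ and $0<d_{ij}\le1$ for $i\ne j$, and positive reals $y_1,\dots,y_m$ such that
\begin{enumerate}
\item[(S1)] $\sum_jc_{ij}y_j=1$ for every $i$, where $c_{ij}:=1-d_{ij}$;
\item[(S2)] $\sum_i\max\{1,pP_i\}\le q-1$ for every linear order $\prec$ on $[m]$, where $P_i:=\prod_{j\prec i}d_{ij}$.
\end{enumerate}
Its \emph{weight} is $Y:=\sum_iy_i$ and its \emph{defect} is $\Delta:=q-1-pY$.
\end{definition}

The next lemma is a version of the embedding and symmetrisation arguments in~\cite{BBL,EHSSS,HWY,LRSS}. We prove it in the appendix.

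\begin{lemma}\label{lem:reduction}
$Y_p(q)$ is at most the supremum of the weights of $(p,q)$-systems.
\end{lemma}

Our main upper bound is proved in Section~\ref{sec:upper}.

\begin{lemma}[Weight of a system]\label{lem:upper}
Every $(p,q)$-system has $\Delta\ge0$. There is an absolute constant $\eps_1\in(0,1)$ such that if $p$ is large, $r\le3p/4$ and $\Delta\le\eps_1\sqrt p$, then
\[
\text{\rm(i) } r\le\frac p{10},\qquad
\text{\rm(ii) } Y\le k-1+\frac p{p-f(r)},\qquad
\text{\rm(iii) } \Delta\ge2\sqrt r-O\Big(\log p+\frac r{\sqrt p}\Big).
\]
\end{lemma}

\subsection{Schemes of permutations}

For nonempty $B\subseteq\Z_p$, the \emph{width} $w(B)$ is the length of a shortest closed arc of $\T$ containing $\{b/p:b\in B\}$.

\begin{definition}
Let $m\ge2$ and $1\le s\le p/2$ be integers, and put $d:=s/p$. An \emph{$(m,s)$-scheme} is a family of permutations $\pi_{ij}$ of $\Z_p$, one for each ordered pair of distinct $i,j\in[m]$. Given $A_1,\dots,A_m\subseteq\Z_p$, write $w_{ij}:=w(\pi_{ij}A_i)$. The sets are \emph{admissible} if, whenever $i\ne j$ and $A_i,A_j\ne\emptyset$,
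\begin{equation}\label{eq:adm}
\min\{w_{ij},w_{ji}\}<d\qquad\text{or}\qquad w_{ij}+w_{ji}<\tfrac12+d.
\end{equation}
The \emph{capacity} of the scheme is the maximum of $\sum_i|A_i|$ over admissible sets.
\end{definition}

In Section~\ref{sec:geom} we turn a scheme into a graph, by joining each two of $m$ parts with a complex Bollob\'as--Erd\H{o}s graph in the sense of~\cite{LRSS}.

\begin{lemma}[Geometric realisation]\label{lem:geom}
If some $(m,s)$-scheme has capacity less than $q$, then $\varrho_p(q)\ge\frac sp(1-\frac1m)$.
\end{lemma}

Schemes of small capacity are built in Section~\ref{sec:perm}.

\begin{lemma}[Structured schemes]\label{lem:structured}
There is an absolute constant $\eps_2\in(0,1)$ with the following property. Let $1\le r\le\eps_2\sqrt p$, let $t$ be the smallest maximiser in the definition of $f(r)$, and let $s:=r+2-t$. Then some $(t,s)$-scheme has capacity at most $p+r$.
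\end{lemma}

\begin{lemma}[Random schemes]\label{lem:random}
There is an absolute constant $C_1$ such that for large $p$, $2\le m\le2\sqrt p$ and $1\le s\le p/2$, some $(m,s)$-scheme has capacity at most
\[
\frac p{1-d}+m+C_1(1+d\sqrt p)\log^3p .
\]
\end{lemma}

We also need the usual join construction.

\begin{fact}\label{fact:join}
$Y_p(q+p)\ge Y_p(q)+1$. In particular, $Y_p(kp+r+1)\ge k$.
\end{fact}

\begin{proof}
Erd\H{o}s and Rogers~\cite{ER} constructed $K_{p+1}$-free graphs with $\alpha_p=o(n)$. Put $Y=Y_p(q)$. Join such a graph on $n/(Y+1)$ vertices completely to an asymptotically extremal $K_q$-free graph on the remaining vertices. The result is $K_{q+p}$-free, has $\alpha_p=o(n)$, and has non-edge density at most $1/(Y+1)+o(1)$.
\end{proof}

The two theorems follow quickly from these statements.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For $r=0$, use Fact~\ref{fact:join}, Lemma~\ref{lem:reduction} and $\Delta\ge0$. Let $r\ge1$ and $\eps_0\ll\eps_1,\eps_2$, so that $p$ is large. Lemmas~\ref{lem:geom} and~\ref{lem:structured} give $\varrho_p(p+r+1)\ge f(r)/p$, and Fact~\ref{fact:join} gives the lower bound for all $k$. Conversely, a system with $\Delta>\eps_1\sqrt p\ge r$ has $Y<k$, and every other system satisfies Lemma~\ref{lem:upper}(ii). Now apply Lemma~\ref{lem:reduction}.
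\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
We always have $0\le\Delta_p(q)\le r$, so we may assume that $p$ is large. The last assertion follows from Lemma~\ref{lem:upper}(i). If $r\le\eps_0\sqrt p$, then $p^2/(p-f(r))=p+f(r)+O(1)$ and Theorem~\ref{thm:exact} applies. So let $r>\eps_0\sqrt p$.

If $r\ge\eps_1^2p/4$, then $\sqrt r=O(r/\sqrt p)$, and $\Delta_p(q)\ge0$ is the required lower bound. Otherwise every system has $\Delta>\eps_1\sqrt p\ge2\sqrt r$ or satisfies Lemma~\ref{lem:upper}(iii).

For the upper bound on $\Delta_p(q)$ we may take $k=1$, by Fact~\ref{fact:join}. Put $m=\lceil\sqrt r\rceil$ and $E=C_1(1+r/\sqrt p)\log^3p$. Let $s$ be the largest integer below $p$ for which $d=s/p$ satisfies $p/(1-d)\le p+r-m-E$. Then $1\le s\le\min\{r,p/2\}$ and $p/(1-d)\ge p+r-m-E-O(1)$. Lemma~\ref{lem:random} gives a scheme of capacity at most $p+r$. Since $pd/(1-d)\le r$ and $1/(1-d)\le1+r/p$, Lemma~\ref{lem:geom} yields
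\[
pY_p(q)\ge\frac p{1-d+d/m}\ge\frac p{1-d}-\frac{r(1+r/p)}m\ge p+r-2\sqrt r-O(E).\qedhere
\]
\end{proof}

\section{Bounding the weight of a system}\label{sec:upper}

Fix a $(p,q)$-system, and write $y(S):=\sum_{i\in S}y_i$. As $c_{ii}=1$, condition (S1) gives $y_i\le1\le Y$.

\subsection{Random orderings}

We use a weighted form of the random-ordering proof of Tur\'an's theorem (see~\cite{AS}). Let $T_1,\dots,T_m$ be independent exponential variables with rates $y_1,\dots,y_m$, and order indices by increasing $T_i$. Put
\[
\phi(d,u):=de^{(1-d)u}+(1-d)e^{-du},
\]
which is at least $1$ by convexity. Given $T_i=z$, the factor that $j$ contributes to $P_i$ has mean
\begin{equation}\label{eq:factor}
d_{ij}+c_{ij}e^{-y_jz}=e^{-c_{ij}y_jz}\phi(d_{ij},y_jz),
\end{equation}
and these factors are independent. Set $\tau:=4\log p$.

\begin{lemma}\label{lem:gain}
\begin{enumerate}
\item[(a)] $\sum_{i,j}c_{ij}d_{ij}y_iy_j^2\le2\Delta/p$. In particular, $\Delta\ge0$.
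\item[(b)] If $p$ is large, then $\sum_i(1-\tau y_i)_++p\sum_{i,j:\,d_{ij}\le1/2}c_{ij}d_{ij}y_iy_j^2\le\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_i:=\E\max\{1,pP_i\}-py_i$, so that $\sum_ig_i\le\Delta$ by (S2). By \eqref{eq:factor} and (S1), for $0<z_0\le\infty$,
\begin{equation}\label{eq:integral}
\E[P_i\mathbf 1_{T_i\le z_0}]=y_i\int_0^{z_0}e^{-z}\prod_{j\ne i}\phi(d_{ij},y_jz)\,dz\ge y_i\int_0^{z_0}e^{-z}\Big(1+\sum_{j\ne i}\big(\phi(d_{ij},y_jz)-1\big)\Big)dz.
\end{equation}
For $c=1-d<1$ and $y\le1$ we have
\[
\int_0^\infty e^{-z}(\phi(d,yz)-1)\,dz=\frac{cdy^2}{(1-cy)(1+dy)}\ge\frac{cdy^2}2 .
\]
Taking $z_0=\infty$ proves (a).

For $d\le1/2$ and $u\ge0$, the second derivative of $\phi$ in $u$ is $cd(ce^{cu}+de^{-du})\ge cde^{(c^2-d^2)u}\ge cd$. Hence $\phi(d,u)\ge1+cdu^2/2$. Put $S_i:=\sum_{j:\,d_{ij}\le1/2}c_{ij}d_{ij}y_j^2\le1$. Taking $z_0=\infty$ gives $g_i\ge py_iS_i$. Next take $z_0=3\log p$, and use $\max\{1,pP_i\}\ge1$ when $T_i>z_0$. Since $\int_{z_0}^\infty e^{-z}(1+z^2/2)\,dz\le1/p$, we get
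\[
g_i\ge e^{-y_iz_0}+py_iS_i-y_i\ge1-\tau y_i+py_iS_i .
\]
The two bounds together prove (b).
\end{proof}

For $L\subseteq[m]$ and $v\in[m]$ define
\[
c(L):=\sum_{\{i,j\}\in\binom L2}c_{ij},\qquad\Phi(L):=|L|-c(L),\qquad D_v(L):=\prod_{j\in L}d_{vj}.
\]
In an order beginning with $L$ we have $\sum_{i\in L}P_i\ge\Phi(L)$. Placing $v$ next gives
\begin{equation}\label{eq:one}
\Phi(L)+D_v(L)\le Y+\Delta/p,
\end{equation}
and this also holds for $v\in L$, where $D_v(L)=0$. Alternatively, follow $L$ by a disjoint set $R$ in the random order. By \eqref{eq:factor}, each $i\in R$ has $\E P_i\ge D_i(L)y_i/\sum_{j\in R}c_{ij}y_j$. By (S1) and $1/(1-x)\ge1+x$,
\begin{equation}\label{eq:many}
\Phi(L)+\sum_{i\in R}D_i(L)\,y_i\Big(1+\sum_{j\notin R}c_{ij}y_j\Big)\le Y+\Delta/p.
\end{equation}

\subsection{Stability}

The following lemma says that a system of small defect splits into sparse classes of weight close to $1$. Its constant does not depend on the number of classes.

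\begin{lemma}\label{lem:stab}
There is an absolute constant $C$ such that if $p$ is large and $\eta:=C\Delta/\sqrt p\le1/100$, then $[m]$ has a partition $G_1,\dots,G_n$ with $\sum_g|y(G_g)-1|\le\eta$ and with $d_{ij}\le\eta$ whenever $i,j$ lie in the same class.
\end{lemma}

\begin{proof}
Put $\zeta:=\Delta/\sqrt p$. By taking $C$ large, we may assume that $\zeta$ is below any given absolute constant. For a partition of $[m]$, let $\kappa_i$ be the sum of $c_{ij}y_j$ over all $j$ outside the class of $i$.

\emph{Step 1: most entries are close to $0$ or $1$.} Let $\beta_j:=\sum_ic_{ij}d_{ij}y_i\le1$ and $B:=\sum_jy_j\beta_j$. By Lemma~\ref{lem:gain}, $\sum_jy_j^2\beta_j\le2\Delta/p$, and at most $2\Delta$ indices have $y_j\le1/(2\tau)$. Applying Cauchy--Schwarz to these indices gives
\[
B\le\sqrt{(2\Delta/p)\cdot2\Delta}+2\tau\cdot2\Delta/p=O(\zeta).
\]

\emph{Step 2: choosing centres.} Let $U_i:=\{j:c_{ij}\ge1/2\}$. By (S1), $|y(U_i)-1|\le2\beta_i$. Let $L$ be the random set of all $i$ with $\beta_i\le1/4$ and $T_i=\min_{j\in U_i}T_j$. Then $\PP[i\in L]\ge y_i(1-4\beta_i)$ for every $i$. Distinct $i,j\in L$ have $c_{ij}<1/2$, and for such a pair with $\beta_i,\beta_j\le1/4$,
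\[
\PP[i,j\in L,\ T_i<T_j]=\frac{y_i}{y(U_i\cup U_j)}\cdot\frac{y_j}{y(U_j)}\le4y_iy_j.
\]
Thus $\E|L|\ge Y-4B$ and $\E c(L)\le8B$. The variables $c(L)$ and $Y+\Delta/p-\Phi(L)$ are nonnegative, and their sum has mean $O(\zeta)$. Fix $L$ for which both are $O(\zeta)$. Then $|L|=Y+O(\zeta)$. Writing $D_v=D_v(L)$, we obtain from \eqref{eq:one} and \eqref{eq:many} that
\[
\max_vD_v=O(\zeta),\qquad\sum_vy_vD_v=O(\zeta).
\]

\emph{Step 3: a first partition.} Assign each $v$ to a centre $l(v)\in L$ maximising $c_{vl}$, so that centres are assigned to themselves. Let $G_l$ be the class of $l$, and let $Y_l:=y(G_l)$ and $s_v:=\sum_{l\in L\setminus\{l(v)\}}c_{vl}$. Let $X$ count the successes among independent trials with probabilities $c_{vl}$, $l\in L$. Then
\[
\sum_{l\in L}c_{vl}-1+D_v=\E(X-1)_+\ge\frac12\E[X\mathbf 1_{X\ge2}]=\frac12\sum_{l\in L}c_{vl}\big(1-D_v(L\setminus\{l\})\big)\ge\frac{s_v}4.
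\]
The last step holds because for $l\ne l(v)$ we have $D_v(L\setminus\{l\})\le d_{vl(v)}\le d_{vl}$, and so $D_v(L\setminus\{l\})^2\le D_v\le1/4$. Multiplying by $y_v$, summing and using (S1), we get $\sum_vy_vs_v=O(\zeta)$.

Also $1-Y_l\le\sum_{v\notin G_l}c_{vl}y_v$ by (S1). Hence $\sum_l(1-Y_l)_+=O(\zeta)$. Together with $|L|=Y+O(\zeta)$, this gives $\sum_l|Y_l-1|=O(\zeta)$.

\emph{Step 4: different classes are almost completely joined.} Let $L'\subseteq L$ and $R=\bigcup_{l\in L\setminus L'}G_l$. Then $\Phi(L')+y(R)=Y+O(\zeta)$, and $D_i(L')\ge1-s_i$ for $i\in R$. So \eqref{eq:many} gives
\[
\sum_{i\in R,\,j\notin R}c_{ij}y_iy_j\le O(\zeta)+2\sum_iy_is_i=O(\zeta).
\]
Averaging over all $L'$, we obtain $\sum_iy_i\kappa_i=O(\zeta)$.

\emph{Step 5: moving misplaced indices.} From each $G_l$ independently choose an index $j$ with probability $y_j/Y_l$, and call the resulting set $L^*$. By Step 4, $\E\Phi(L^*)=Y+O(\zeta)$. For $v\in[m]$ put $\theta_{vl}:=\sum_{j\in G_l}c_{vj}y_j/Y_l\in[0,1]$. Taking expectations in \eqref{eq:one} gives
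\[
\prod_l(1-\theta_{vl})=O(\zeta).
\]
By (S1) we have $\sum_l\theta_{vl}\le1.1$, so all $\theta_{vl}$ except a largest one are at most $0.55$. Their factors have product at least $e^{-2.2}$. Hence the largest $\theta_{vl}$ is $1-O(\zeta)$.

Move every $v$ to the class with the largest $\theta_{vl}$. An index that changes class had $\kappa_v\ge1/2$, so by Step 4 the total weight moved is $O(\zeta)$. The new partition therefore satisfies $\sum_l|y(G_l)-1|=O(\zeta)$, and now $\kappa_v=O(\zeta)$ for every $v$.

Finally, let $u\ne v$ lie in a class $G$. Applying \eqref{eq:many} to $\{u,v\}$ and $[m]\setminus G$ gives
\[
1+d_{uv}+Y-y(G)-\kappa_u-\kappa_v\le Y+\Delta/p,
\]
so $d_{uv}=O(\zeta)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:upper}}

\begin{proof}
Lemma~\ref{lem:gain} gives $\Delta\ge0$. Take $\eps_1=1/(100C)$ and apply Lemma~\ref{lem:stab}. We have $|Y-n|\le\eta$ and $Y=k+(r-\Delta)/p$ with $r\le3p/4$. So $n=k$ and $r\le\eta p+\Delta$, which proves (i).

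Write $Y_g:=y(G_g)=1+u_g$ and $m_g:=|G_g|$, and define $\kappa_i$ as before. By (S1),
\begin{equation}\label{eq:inner}
\sum_{i\in G_g}d_{il}y_i=u_g+\kappa_l\ge0\qquad\text{for } l\in G_g.
\end{equation}

\emph{Proof of (ii).} For $i\in G_g$ put $x_i:=y_i/Y_g$ and $b_i:=\max\{1-x_i,1/3\}$. Independently in each class, choose a \emph{leader} $l$ with probability $x_l$. Given $l$, choose at most one \emph{deputy}, taking each $i\ne l$ in the class with probability $x_i/b_l$. Thus $i$ is a deputy with probability at most $3x_i$. List all leaders, then all deputies, then the other indices.

Let $Z$ be the sum of $c_{ij}x_ix_j$ over ordered pairs from different classes, and let $Z_g:=\sum_{l\in G_g}x_l\kappa_l/Y_g$. Since $Y_g/Y_{g'}+Y_{g'}/Y_g\ge2$, we have $Z\le\sum_gZ_g$. The leaders contribute at least $k-Z/2$ to $\E\sum_iP_i$. A deputy $i$ with leader $l$ has $P_i\ge d_{il}-\eta\sum_jc_{ij}$, where $j$ runs over the leaders and deputies of the other classes. These error terms have total expectation at most $12\eta Z$.

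Let $\delta_g$ be the expectation of $d_{il}$ for the leader and deputy of $G_g$, counted as $0$ when there is no deputy. Every index contributes at least $1$ to (S2), and $1/2+12\eta\le0.62$. Hence
\begin{equation}\label{eq:r}
r\ge\sum_g\Big(p\delta_g-0.62\,pZ_g+(m_g-2)_+\Big).
\end{equation}
By \eqref{eq:inner},
\[
\delta_g=\sum_{l\in G_g}\frac{x_l}{b_l}\cdot\frac{u_g+\kappa_l}{Y_g}.
\]

If $u_g\le0$, then $b_l\le1$ and \eqref{eq:inner} give $\delta_g\ge u_g/Y_g+Z_g\ge0$. So the $g$th term of \eqref{eq:r} is at least $0.62\,pu_g/Y_g\ge\frac23pu_g$.

If $u_g>0$, then $m_g\ge2$ and $\sum_lx_l/b_l\ge m_g/(m_g-1)$. Indeed, this is Jensen's inequality if all $x_l\le2/3$, and otherwise a single term exceeds $2$. So the $g$th term is at least $\psi(u_g)$, where
\[
\psi(u):=\min_{t\in\mathbb N,\ t\ge2}\Big(\frac t{t-1}\cdot\frac{pu}{1+u}+t-2\Big).
\]
This function is concave on $[0,\infty)$ with $\psi(0)=0$, and is therefore subadditive. Also $\psi(u)-\frac23pu$ is nondecreasing on $[0,1/100]$.

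We may assume $u:=Y-k>0$. For the classes with $u_g>0$, choose $u_g'\in[0,u_g]$ with sum $u$. Then \eqref{eq:r} gives
\[
r\ge\sum_{u_g>0}\psi(u_g)+\frac23p\sum_{u_g\le0}u_g\ge\sum_{u_g>0}\psi(u_g')\ge\psi(u).
\]
Thus $pu/(1+u)\le(r+2-t)(1-1/t)\le f(r)$ for some $t$, which is (ii).

\emph{Proof of (iii).} We may assume $r\ge16$ and $\Delta\le2\sqrt r$, so that $\eta=O(\sqrt{r/p})$. Put $v_g:=(1-\eta)p(u_g)_+$ and $v:=\sum_gv_g\ge(1-\eta)(r-\Delta)>0$. By \eqref{eq:inner}, each $j\in G_g$ satisfies $p\sum_{i\in G_g}c_{ij}d_{ij}y_i\ge v_g$. Lemma~\ref{lem:gain}(b) now gives
\[
\Delta\ge\sum_g\sum_{j\in G_g}\big((1-\tau y_j)_++v_gy_j^2\big)\ge\sum_g\frac{v_g}v\sum_{j\in G_g}(1-\tau y_j+vy_j^2)\ge(2\sqrt v-\tau)\sum_g\frac{v_g}vY_g.
\]
Since $Y_g>1$ whenever $v_g>0$, and $\Delta\ge0$, we get $\Delta\ge2\sqrt v-\tau$. Finally $\sqrt v\ge(1-\eta)(\sqrt r-2)$, and (iii) follows.
\end{proof}

\section{Building schemes}\label{sec:perm}

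A \emph{window} of a permutation $\sigma$ of $\Z_p$ is the preimage of $s$ cyclically consecutive residues. Thus $w(\sigma A)<d$ exactly when $A$ lies in a window of $\sigma$.

\subsection{A Fourier bound}

For nonempty $B\subseteq\Z_p$ put $\widehat B(h):=|B|^{-1}\sum_{b\in B}e(hb/p)$, and define
\[
F(B):=2\sum_{h=1}^3|\widehat B(h)|^2,\qquad F^*(B):=2|\widehat B(1)|^2+|\widehat B(2)|^2.
\]
The next lemma controls the second alternative in \eqref{eq:adm}.

\begin{lemma}\label{lem:fourier}
Let $d$ be below a suitable absolute constant and let $|J|\ge2$. Suppose that $B_{ij}\subseteq\Z_p$ are nonempty sets with $w(B_{ij})+w(B_{ji})<1/2+d$ for all distinct $i,j\in J$. Then
\[
\sum_{i\in J}\frac1{1+\sum_{j\ne i}F(B_{ij})}\le0.985,\qquad
\sum_{i\in J}\frac1{1+\sum_{j\ne i}F^*(B_{ij})}\le1+O(d).
\]
\end{lemma}

\begin{proof}
Choose $b\in B_{ij}$ and $b'\in B_{ji}$ independently and uniformly. For a suitable constant $\theta_0$, the angle $\theta=2\pi(b+b')/p-\theta_0$ always satisfies $x:=\cos\theta\ge-\pi d$. Consequently
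\begin{align*}
2\cos\theta-\cos2\theta&=1+2x(1-x)\ge1-O(d),\\
2\cos\theta-1.2\cos2\theta+0.4\cos3\theta&=1.2+0.8x(1-x)(1-2x)\ge1.1.
\end{align*}
Here we used that $x(1-x)(1-2x)\ge-0.1$ on $[0,1]$. Since $|\E\cos h\theta|\le|\widehat{B_{ij}}(h)||\widehat{B_{ji}}(h)|$, Cauchy--Schwarz gives
\[
\sqrt{F^*(B_{ij})F^*(B_{ji})}\ge1-O(d),\qquad\sqrt{F(B_{ij})F(B_{ji})}\ge1.1.
\]

Now let $a_{ij}\ge0$ satisfy $\sqrt{a_{ij}a_{ji}}\ge\lambda$. Put $x_i=1/(1+\sum_{j\ne i}a_{ij})$ and $X=\sum_ix_i$. By the AM--GM inequality,
\[
X=\sum_ix_i^2\Big(1+\sum_{j\ne i}a_{ij}\Big)\ge\lambda X^2-(\lambda-1)\sum_ix_i^2.
\]
For $\lambda\le1$ this gives $X\le1/\lambda$, proving the second bound. For the first, take $\lambda=1.1$. As $F\le6$, we have $F(B_{ij})\ge1/5$ and hence $x_i\le5/6$. Thus $X\le(1+1/12)/1.1<0.985$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:structured}}

If $t\ge3$, minimality of $t$ gives $r+2>t(t-1)$, that is, $s\ge(t-1)^2$. This also holds for $t=2$, where $s=r$. In particular, $t\le s+1$ and $st=O(\eps_2^2p)$.

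\begin{lemma}\label{lem:family}
If $\eps_2$ is small enough, there are permutations $\sigma_1,\dots,\sigma_{t-1}$ of $\Z_p$ with the following properties, where $r_0$ is an absolute constant.
\begin{enumerate}
\item[(P1)] Windows of different permutations share at most one element.
\item[(P2)] Every nonempty $A\subseteq\Z_p$ satisfies $|A|\big(1+\sum_jF(\sigma_jA)\big)\le1.011p$.
\item[(P3)] Every nonempty subset $A$ of a window of $\sigma_i$ satisfies
\begin{align*}
|A|\Big(1+\sum_{j\ne i}F(\sigma_jA)\Big)&\le1.01s&&\text{if } r\ge r_0,\\
|A|\Big(1+\sum_{j\ne i}F^*(\sigma_jA)\Big)&\le s+\tfrac32&&\text{if } r<r_0.
\end{align*}
\end{enumerate}
\end{lemma}

We first show that this suffices.

\begin{proof}[Proof of Lemma~\ref{lem:structured}]
For each $i\in[t]$, let the permutations $\pi_{ij}$, $j\ne i$, be $\sigma_1,\dots,\sigma_{t-1}$ in any order. Let $A_1,\dots,A_t$ be admissible.

Suppose first that all $|A_i|\le p/2+1$, and let $J=\{i:|A_i|>s\}$. Every pair in $J$ satisfies the second alternative in \eqref{eq:adm}. If $|J|\ge2$, then Lemma~\ref{lem:fourier} and (P2) give $\sum_{i\in J}|A_i|\le0.996p$, and this is clear if $|J|\le1$. The total size is at most $0.996p+st\le p$.

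Now suppose, say, that $|A_1|>p/2+1$. Then $w_{1i}>1/2$, so \eqref{eq:adm} places every other $A_i$ inside a window of $\pi_{i1}$. Let $J=\{i\ge2:|A_i|\ge2\}$. If $|J|\le1$, the total size is at most $p+s+t-2=p+r$.

If $|J|\ge2$, then (P1) gives $w_{ij}\ge d$ for all distinct $i,j\in J$. So the second alternative in \eqref{eq:adm} holds within $J$. By Lemma~\ref{lem:fourier} and (P3), $\sum_{i\in J}|A_i|<s+2$. The total size is then at most $p+(s+1)+(t-3)=p+r$.
\end{proof}

We use two classical estimates. The large sieve~\cite{MV} states that if $\xi_1,\xi_2,\ldots\in\T$ are at pairwise distances at least $\delta$, and $A$ is a subset of $n$ consecutive integers, then
\begin{equation}\label{eq:sieve}
\sum_j\Big|\sum_{x\in A}e(\xi_jx)\Big|^2\le(n+\delta^{-1})|A|.
\end{equation}
The Weil--Estermann bound~\cite{Est} states that for every positive integer $p$,
\begin{equation}\label{eq:kloost}
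\Big|\sum_{u\in\Z_p^\times}e\Big(\frac{au+bu^{-1}}p\Big)\Big|\le\nu(p)\sqrt{p\gcd(a,b,p)},
\end{equation}
where $\nu(p)$ is the number of divisors of $p$.

\begin{proof}[Proof of Lemma~\ref{lem:family}]
We choose $r_0$ large and then $\eps_2\ll1/r_0$.

\emph{Case 1: $r\ge r_0$.} Take a prime $Q$ with $s<Q\le2s$. We need multiples $\gamma_0,\dots,\gamma_{t-1}$ of $1000$ in $[0,Q/12]$ such that, for each $i$, the integers
\begin{equation}\label{eq:freq}
0\quad\text{and}\quad h(\gamma_j-\gamma_i)\qquad(j\ne i,\ 1\le|h|\le3)
\end{equation}
are distinct. Behrend's construction~\cite{Beh} provides them. Let $M$ be the largest integer with $1000(6M)^5\le Q/12$. Some sphere centred at the origin contains at least $M^3/5$ points of $\{0,\dots,M-1\}^5$. This is at least $t$, since $M^3=\Theta(s^{3/5})$ and $t\le\sqrt s+1$. Read $t$ of these points as integers in base $6M$, and multiply by $1000$. A coincidence in \eqref{eq:freq} would hold digit by digit and would give three collinear points on the sphere.

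Represent $\Z_p$ by $\{0,\dots,p-1\}$. Let the \emph{column} of $a$ be the number $x(a)\in[Q-1]$ congruent to $a+1$ modulo $Q-1$. If column $x$ has $n_x$ elements, then $|(Q-1)n_x-p|<Q$. For $0\le i<t$, let $\sigma_i$ rotate the elements of column $x$, listed increasingly, forward by $\lfloor n_x\{\gamma_ix/Q\}\rfloor$ places, where $\{\cdot\}$ is the fractional part. Then $\sigma_i$ preserves columns, and in $\T$ we have
\begin{equation}\label{eq:approx}
\frac{\sigma_i(a)}p=\frac ap+\frac{\gamma_ix(a)}Q+O\Big(\frac sp\Big).
\end{equation}
Note that $s/p\le2\eps_2^2/Q$.

For (P1), suppose that $a\ne a'$ lie in a window of $\sigma_i$ and also in a window of $\sigma_j$, where $i\ne j$. By \eqref{eq:approx}, $(\gamma_i-\gamma_j)(x(a)-x(a'))/Q=O(s/p)$ in $\T$. Since $Q$ is prime, $x(a)=x(a')$. The integers $\sigma_i(a)$ and $\sigma_i(a')$ then differ by at least $Q-1\ge s$. So the $s$ consecutive residues containing them wrap around $0$, and $\sigma_i(a)/p=O(s/p)$ in $\T$. The same holds for $\sigma_j$. Hence $(\gamma_i-\gamma_j)x(a)/Q=O(s/p)$, which is impossible as $1\le x(a)<Q$.

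For (P3), let $\Psi_i(A):=|A|(1+\sum_{j\ne i}F(\sigma_jA))$, with $j$ ranging over $\{0,\dots,t-1\}$. By Cauchy--Schwarz, $\Psi_i$ is subadditive on disjoint unions. On a window of $\sigma_i$, \eqref{eq:approx} gives
\[
\frac{\sigma_j(a)}p=\text{constant}+\frac{(\gamma_j-\gamma_i)x(a)}Q+O\Big(\frac sp\Big).
\]
The window splits into at most three pieces, on each of which $x(\cdot)$ is a bijection onto a set of consecutive integers. The numbers in \eqref{eq:freq}, divided by $Q$, are $1000/Q$-separated in $\T$. So \eqref{eq:sieve} gives $\Psi_i(A)\le n+Q/1000+O(nts/p)$ for a subset $A$ of a piece of size $n$. Summing over the pieces yields $\Psi_i(A)\le1.01s$ for every subset of the window.

Finally, $\Z_p$ is covered by $\lceil p/s\rceil$ windows of $\sigma_0$. Hence $\Psi_0(A)\le1.011p$ for all $A$, which gives (P2).

\emph{Case 2: $r<r_0$.} It suffices to treat fixed $s,t$ as $p\to\infty$, and in this case implied constants may depend on $r_0$. Choose $u_1,\dots,u_{t-1}\in\Z_p^\times$ independently and uniformly, and let $\sigma_i(a)=u_ia$.

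With probability $1-o(1)$ we have $xu_i\ne yu_j$ for all $i\ne j$ and $0<|x|,|y|\le s+3$. This implies (P1). It also shows that the residues $0$ and $hu_j$, $1\le|h|\le3$, are distinct, so (P2) follows from Parseval's identity.

We claim that the vector $(u_ju_i^{-1}/p)_{i\ne j}$ becomes equidistributed on the torus. Fix a nonzero integer vector $(h_{ij})$, say with $h_{12}\ne0$. As a function of $u_2$, the sum $\sum_{i\ne j}h_{ij}u_ju_i^{-1}$ equals $au_2+bu_2^{-1}$ plus a constant, where $a=\sum_{i\ne2}h_{i2}u_i^{-1}$. For $g\mid p$, the randomness of $u_1$ gives $\PP[g\mid a]\le|h_{12}|/\varphi(g)$, where $\varphi$ is Euler's function. Since $\varphi(g)\ge\sqrt{g/2}$, we get $\E\sqrt{\gcd(a,p)}\le2|h_{12}|\nu(p)$. By \eqref{eq:kloost}, the corresponding character has mean of modulus at most $2|h_{12}|\nu(p)^2\sqrt p/\varphi(p)=o(1)$. Weyl's criterion proves the claim.

For each $i$, let the numbers $n_{ij}$, $j\ne i$, enumerate $1,3,\dots,2t-5$. Fix a small $\eps>0$. By the claim, for all sufficiently large $p$ we can satisfy (P1) and (P2) while having $u_ju_i^{-1}/p$ within $\eps$ of $n_{ij}/(s+1)$ for all $i\ne j$. Since $s\ge(t-1)^2\ge6t-15$, the residues $0,\pm n_{ij},2n_{ij}$, for $j\ne i$, are distinct modulo $s+1$.

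A window of $\sigma_i$ has the form $\{a_0+xu_i^{-1}:0\le x<s\}$. On it, $\sigma_j/p$ equals a constant plus $xn_{ij}/(s+1)+O(\eps)$. Parseval's identity in $\Z_{s+1}$ gives $|A|(1+\sum_{j\ne i}F^*(\sigma_jA))\le s+1+O(\eps)$ for every subset $A$ of the window. This proves (P3).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:random}}

We begin with an observation on tournaments.

\begin{fact}\label{fact:tour}
If a tournament has out-degrees $o_i$ and $0<z<1$, then $\sum_iz^{o_i}\le1/(1-z)$.
\end{fact}

\begin{proof}
If two vertices have equal out-degrees, reversing the arc between them increases the sum. So in a maximising tournament all out-degrees are distinct.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Choose all $\pi_{ij}$ independently and uniformly. Let $K=\lceil250\log p\rceil$ and $\Lambda=5K\log p$. Let $b=2$ if $d\le1/4$, and $b=3$ otherwise. We show that the following hold with probability $1-o(1)$.
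\begin{enumerate}
\item[(R1)] In every admissible family, fewer than $K$ sets have at least $b$ elements.
\item[(R2)] For every $i$, every set of at most $K$ indices $j\ne i$, and all cyclic intervals $I_j\subseteq\Z_p$, we have $|\bigcap_j\pi_{ij}^{-1}I_j|\le p\mu+\sqrt{2p\mu\Lambda}+\Lambda$, where $\mu=\prod_j(|I_j|/p)$.
\end{enumerate}

A random $b$-set has width greater than $1/4+d/2$ with probability at least $1/4-o(1)\ge1/5$. So if we fix $b$-sets for $K$ indices, then each pair violates \eqref{eq:adm} with probability at least $1/25$, independently. Subsets of admissible sets are admissible, and $p^{4K}e^{-K(K-1)/50}=o(1)$. This proves (R1).

Let $X$ be the size of the intersection in (R2). Any $h$ given elements all lie in the intersection with probability at most $\mu^h$. Hence $\E(1+z)^X\le(1+z\mu)^p$ for $z\ge0$, and the Chernoff bound $\PP[X\ge p\mu+u]\le\exp(-u^2/(2p\mu+u))$ applies. Each of the at most $p^{4K}$ conditions in (R2) therefore fails with probability at most $e^{-\Lambda}$.

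Fix a scheme satisfying (R1) and (R2), and an admissible family. Let $J=\{i:|A_i|\ge b\}$. The sets outside $J$ contribute at most $(b-1)m=m+O(d\sqrt p)$.

For distinct $i,j\in J$, let $x_{ij}:=w_{ij}+1/p$. This is the relative size of a smallest cyclic interval containing $\pi_{ij}A_i$. By \eqref{eq:adm},
\begin{equation}\label{eq:x}
\min\{x_{ij},x_{ji}\}\le d\qquad\text{or}\qquad x_{ij}+x_{ji}<\tfrac12+d+\tfrac2p.
\end{equation}
In both cases $x_{ij}+x_{ji}\le1+d$. For $J'\subseteq J$ put $S(J'):=\sum_{i\in J'}\prod_{j\in J'\setminus\{i\}}x_{ij}$. This expression is nondecreasing and affine in each pair $(x_{ij},x_{ji})$. It is therefore largest when every pair equals $(1,d)$ or $(d,1)$. By Fact~\ref{fact:tour}, $S(J')\le1/(1-d)$.

Suppose that each $i\in J'$ has $x_{ij}\le d$ for at least $n$ indices $j\in J\setminus J'$. Then (R2) and Cauchy--Schwarz give
\begin{equation}\label{eq:sum}
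\sum_{i\in J'}|A_i|\le M+\sqrt{2MK\Lambda}+K\Lambda,\qquad\text{where }M=pd^nS(J').
\end{equation}
Note that $K\Lambda=O(\log^3p)$. If $d>1/200$, the lemma follows on taking $J'=J$ and $n=0$.

Now let $d\le1/200$. Call $i\in J'$ a \emph{sink} of $J'$ if $x_{ji}\le d$ for all $j\in J'\setminus\{i\}$. We claim that $S(J')\le0.97$ when $J'$ has no sink. Orient each pair in $J'$ so that $i\to j$ implies $x_{ij}\le x_{ji}$. Then $x_{ij}\le0.26$ for every arc, by \eqref{eq:x}.

If all out-degrees are positive, then, as the $h$th smallest is at least $(h-1)/2$, they dominate $1,1,1,2,2,3,3,\dots$. This gives $S(J')\le0.26+2\cdot0.26/0.74<0.97$. If some $i$ has out-degree $0$, then some $j$ has $d<x_{ji}\le x_{ij}$, because $i$ is not a sink. Hence $x_{ij}\le0.51$ by \eqref{eq:x}. Applying Fact~\ref{fact:tour} to $J'\setminus\{i\}$ gives $S(J')\le0.51+0.26/0.74<0.97$. This proves the claim.

Thus, if $J'$ has no sink, the right side of \eqref{eq:sum} is at most $pd^n+O(\log^3p)$. We are done if $J$ has no sink. Otherwise remove a sink, whose set has size at most $p$. If the remainder has no sink, it contributes at most $pd+O(\log^3p)$. If it has one, remove that too; its set has size at most $s=pd$. By \eqref{eq:sum} with $n=2$, the remaining sets contribute at most $pd^2/(1-d)+O((1+d\sqrt p)\log^3p)$. In every case the required bound follows.
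\end{proof}

\section{A geometric construction}\label{sec:geom}

Here we prove Lemma~\ref{lem:geom}. The use of complex rotations and of a sector of inner products is due to Liu, Reiher, Sharifzadeh and Staden~\cite{LRSS}. To combine many such graphs, we need to know where the vertices of a clique lie, and not only how many there are. Let
\[
\Omega:=\{\rho\,e(\theta):\rho>0,\ 0<\theta<d\}.
\]
Since $d\le1/2$, this is a convex cone, and it does not contain $0$.

\begin{lemma}\label{lem:sector}
Let $A,B\subseteq\Z_p$ be nonempty. Suppose that $R_a,C_b\in\mathbb C$ satisfy $Z_{ab}:=e(\frac{a+b}p)(R_a+C_b)\in\Omega$ for all $a\in A$ and $b\in B$. Then $\min\{w(A),w(B)\}<d$ or $w(A)+w(B)<1/2+d$.
\end{lemma}

\begin{proof}
If both widths are at least $1/2$, there are convex combinations with $\sum_a\lambda_ae(a/p)=\sum_b\mu_be(b/p)=0$. Then $\sum_{a,b}\lambda_a\mu_bZ_{ab}=0$, contradicting the convexity of $\Omega$.

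So we may assume $d\le w:=w(A)<1/2$. Take $a,a'\in A$ with $a'/p=a/p+w$ in $\T$. For every $b\in B$,
\[
e\Big(\frac{a+b}p\Big)(R_a-R_{a'})=Z_{ab}+e\big(\tfrac12-w\big)Z_{a'b}.
\]
Both summands lie in the open sector $\{\rho\,e(\theta):\rho>0,\ 0<\theta<1/2-w+d\}$. This is a convex cone because $w\ge d$, so it contains their sum. Hence all $b/p$ lie in one open arc of length $1/2-w+d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:geom}]
Fix a small $\eps>0$, and choose
\[
1/n\ll1/D\ll1/N\ll\delta,\ 1/L\ll\eps,\ 1/p,\ 1/m.
\]
For $i\in[m]$, let $\mathcal X_i$ be the space of tuples $x=(x^j)_{j\ne i}$ with $x^j\in\mathbb C^N$, equipped with standard Gaussian measure. Let $V_i$ consist of $n$ independent random points of $\mathcal X_i$.

\emph{Edges between the parts.} For $x\in V_i$ and $y\in V_j$ put $Z(x,y):=N^{-1/2}\,x^j\cdot y^i$, where $u\cdot v=\sum_hu_hv_h$. Join $x$ and $y$ if the closed disc of radius $\delta$ around $Z(x,y)$ lies in $\Omega$. As $N\to\infty$, the law of $Z(x,y)$ tends to a rotation-invariant Gaussian. So with high probability each pair of parts has density at least $d-\eps$.

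\emph{Edges inside the parts.} For $a\in\Z_p$, define a measure-preserving isometry of $\mathcal X_i$ by
\[
g_ax:=\big(e(\pi_{ij}(a)/p)\,x^j\big)_{j\ne i}.
\]
Call a tuple $(x_a)_{a\in\Z_p}$ of distinct vertices of $V_i$ \emph{rigid} if some $x\in\mathcal X_i$ satisfies $|x_a-g_ax|\le L+1$ for all $a$.

Fix finitely many disjoint cells in $\mathcal X_i$, of positive measure and diameter at most $1$, covering measure at least $1-\eps$. With high probability, each cell of measure $\mu$ contains $(1\pm\eps)\mu n$ vertices. Let $U\subseteq V_i$ with $|U|\ge5\eps n$. The cells in which $U$ has at least $\eps\mu n$ vertices form a set $S$ of measure at least $\eps$.

By Gaussian concentration~\cite{Led}, the $L$-neighbourhood of $S$ has measure greater than $1-1/p$, for some $L$ depending only on $\eps$ and $p$. So some $x$ has every $g_ax$ within distance $L$ of $S$. It follows that $U$ contains at least $\beta n^p$ rigid tuples, where $\beta>0$ is independent of $U$, $D$ and $n$.

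We now sparsify in the standard way (compare~\cite{BL}). Select each rigid tuple independently with probability $Dn^{1-p}$. By the Chernoff bound and a union bound over $2^n$ sets, with high probability every such $U$ contains at least $\beta Dn/2$ selected tuples. Consider the pairs of selected tuples sharing two vertices, and the triples of selected tuples meeting pairwise in three distinct vertices. Their expected number is bounded independently of $n$. Delete all tuples involved, and put a $K_p$ on each remaining tuple.

Call the resulting graph $G$. With high probability $\alpha_p(G)\le5\eps mn$. Moreover, every clique of size at least two in $V_i$ lies in a single rigid tuple.

\emph{Cliques.} Let $H$ be a clique of $G$. If $|H\cap V_i|\ge2$, let $A_i\subseteq\Z_p$ be the set of positions that these vertices occupy in their rigid tuple. Otherwise let $A_i$ be any set of size $|H\cap V_i|$. We check \eqref{eq:adm}, which is immediate if $A_i$ or $A_j$ is a singleton.

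In the remaining case, index the vertices of $H\cap V_i$ by $a\in\pi_{ij}A_i$, and those of $H\cap V_j$ by $b\in\pi_{ji}A_j$. Their relevant coordinates have the form $e(a/p)(x+u_a)$ and $e(b/p)(y+v_b)$, where $x,y\in\mathbb C^N$ and $|u_a|,|v_b|\le L+1$. The corresponding value of $Z$ is
\[
e\Big(\frac{a+b}p\Big)\Big(R_a+C_b+\frac{u_a\cdot v_b}{\sqrt N}\Big),\qquad\text{where }R_a:=\frac{(x+u_a)\cdot y}{\sqrt N},\quad C_b:=\frac{x\cdot v_b}{\sqrt N}.
\]
Since $(L+1)^2/\sqrt N\le\delta$, adjacency implies $e(\frac{a+b}p)(R_a+C_b)\in\Omega$. Lemma~\ref{lem:sector} now gives \eqref{eq:adm}.

Thus $|H|$ is at most the capacity of the scheme, and $G$ is $K_q$-free. It has $mn$ vertices and at least $(d-\eps)\binom m2n^2$ edges. Letting $\eps\to0$ completes the proof.
\end{proof}

\section{Concluding remarks}

Our results do not settle Problem~\ref{prob} for all parameters. Theorem~\ref{thm:exact} needs $r\le\eps_0\sqrt p$, and we have not optimised $\eps_0$. Once $s>\sqrt p$, windows of different permutations must sometimes share two elements, so (P1) is unavailable. An exact answer for larger $r$ seems to require sharp results on families of nearly independent partitions of a $p$-set.

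For $p/4\le r\le3p/4$, Theorem~\ref{thm:second} places $\Delta_p(q)$ between constant multiples of $\sqrt p$ and $\sqrt p\log^3p$. It would be interesting to know whether any unbounded factor is needed.

\begin{problem}
Is $\Delta_p(q)=O(\sqrt p)$ uniformly in $q$?
\end{problem}

\appendix
\section{Proof of Lemma~\ref{lem:reduction}}

\begin{proof}
Given $\xi>0$, choose $1/n\ll\alpha\ll\eps\ll\xi,1/q$. Let $G$ be a $K_q$-free graph of order $n$ with $\alpha_p(G)\le\alpha n$ and edge density at least $\varrho_p(q)-\xi$. By Szemer\'edi's regularity lemma, $G$ has an $\eps$-regular equipartition $V_1,\dots,V_M$, with $M\ge1/\eps$ bounded in terms of $\eps$. Put $d_{ij}:=(d(V_i,V_j)-\xi)_+$ for regular pairs, and $d_{ij}:=0$ for the other pairs and for $i=j$.

Let $\lambda$ be the maximum of $\sum_{i,j}d_{ij}x_ix_j$ over probability vectors $x$. Then $\varrho_p(q)-3\xi\le\lambda<1$. Take a maximiser with smallest support, say $[m]$. The Lagrange condition gives $\sum_jd_{ij}x_j=\lambda$ for $i\in[m]$. As in~\cite{MS}, we have $d_{ij}>0$ for distinct $i,j\in[m]$, since otherwise we could move all the weight of $i$ to $j$. So $y_i:=x_i/(1-\lambda)$ satisfies (S1), and the weight is $1/(1-\lambda)$.

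To verify (S2), take any $m'\le q$ of these clusters in any order, and relabel them $V_1,\dots,V_{m'}$. We find a clique with at least $\max\{1,p\prod_{j<i}d_{ij}\}$ vertices in each $V_i$. This shows first that $m<q$, and then that (S2) holds.

Put $\beta=\xi2^{-p-2}$ and process $i=m',\dots,1$. Before step $i$ we have sets $U_j\subseteq V_j$ for $j\le i$, of size at least $\beta^{m'-i}|V_j|$, which are completely joined to the vertices already chosen. By regularity, all but $q\eps|V_i|$ vertices of $U_i$ have at least $(d_{ij}+\xi/2)|U_j|$ neighbours in every $U_j$ with $j<i$. More than $\alpha n$ vertices have this property, so they contain a copy $H$ of $K_p$. If $i=1$, choose all of $H$.

For $i>1$, partition each $U_j$ with $j<i$ according to neighbourhoods in $H$, and discard the classes of size less than $\beta|U_j|$. At most $\xi|U_j|/4$ vertices are lost. Every vertex of $H$ is therefore adjacent to more than a $d_{ij}$-fraction of what remains. Pick a remaining vertex $u_j\in U_j$ uniformly and independently for each $j<i$. The expected number of vertices of $H$ adjacent to all the $u_j$ exceeds $p\prod_{j<i}d_{ij}>0$. Fix an outcome attaining at least this expectation, choose those vertices of $H$, and replace each $U_j$ by the class of $u_j$. This completes step $i$.

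We have obtained a $(p,q)$-system of weight at least $1/(1-\varrho_p(q)+3\xi)$. Letting $\xi\to0$ proves the lemma.
\end{proof}

\end{document}
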